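\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Asq}{A_{\mathrm{square}}}
\newcommand{\Asp}{A_{\mathrm{sparse}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Causality and the Muckenhoupt condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
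We determine which translation and dilation invariant families of operators on $L^2(\R^d)$ detect the boundedness of the Hardy--Littlewood maximal operator on a function space and on its K\"othe dual. The only obstruction is that the family preserves supports in the half-spaces of a fixed direction. No assumption is made on the kernels, so the result covers every bounded homogeneous Fourier multiplier. The Muckenhoupt constant is controlled by the $d$-th power of the operator norm, and this power is optimal. We also show that, for operators that are non-degenerate in the sense of Stein, the optimal power in Nieraeth's bound for sparse operators is four.
\end{abstract}

\keywords{Banach function space, Muckenhoupt weights, Fourier multipliers, sparse operators}
\subjclass[2020]{Primary: 42B25; Secondary: 42B15, 46E30}
\maketitle

\section{Introduction}
\subsection{Operators that detect the Muckenhoupt condition}
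If the Hilbert transform is bounded on $L^2(w)$, then $w\in A_2$, and so every Calder\'on--Zygmund operator is bounded on $L^2(w)$. This leads to the following problem:
\begin{equation}\tag{P}\label{P}
\begin{array}{c}
\text{\emph{For which operators does boundedness on a function space $X$ force}}\\
\text{\emph{the boundedness of all Calder\'on--Zygmund operators on $X$?}}
\end{array}
\end{equation}
Let $X$ be a quasi-Banach function space over $\R^d$ with K\"othe dual $X'$, and write $\langle f\rangle_Q:=|Q|^{-1}\int_Qf\dd x$. As in \cite{Ni24}, we set
\[
[X]_A:=\sup_Q|Q|^{-1}\|\ind_Q\|_X\|\ind_Q\|_{X'},\qquad [X]_{\Asp}:=\sup_{\mc S}\|A_{\mc S}\|_{X\to X}.
\]
Here $A_{\mc S}f:=\sum_{Q\in\mc S}\langle|f|\rangle_Q\ind_Q$, and $\mc S$ ranges over the sparse collections of cubes, i.e., those admitting pairwise disjoint sets $E_Q\subseteq Q$ with $|E_Q|\geq\frac12|Q|$. We let $[X]_{\Asq}$ be the least $C$ such that
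\[
\Big\|\Big(\sum_j\langle|f_j|\rangle_{Q_j}^2\ind_{Q_j}\Big)^{\frac12}\Big\|_X\leq C\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|_X
\]
for all finite sequences of cubes $Q_j$ and functions $f_j\in X$. We write $X\in\Asp$ or $X\in\Asq$ if the corresponding constant is finite. Testing on one cube gives $[X]_A\leq[X]_{\Asq}$. Our weights are densities, so $[L^2(w)]_A=[w]_{A_2}^{1/2}$.

Following Stein \cite[p.~211]{St93}, an operator $T$ is \emph{non-degenerate with constant $c>0$} if for each $\ell>0$ there is an $x_\ell\in\R^d$ such that
\begin{equation}\label{eq:stein}
|Tf|\geq c\langle f\rangle_Q\quad\text{on }(Q+x_\ell)\cup(Q-x_\ell)
\end{equation}
whenever $Q$ has side length $\ell$ and $f\geq0$ is supported in $Q$. Let $M$ be the Hardy--Littlewood maximal operator. The following is known about \eqref{P}.

\begin{theorem}[{\cite{Ru18}, \cite[Theorems 1.2 and A]{Ni24}}]\label{thm:known}
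For a Banach function space $X$ with the Fatou property, the following are equivalent:
\begin{enumerate}[(i)]
\item all Calder\'on--Zygmund operators are bounded on $X$;
\item all Riesz transforms are bounded on $X$;
\item $M:X\to X$ and $M:X'\to X'$;
\item $X\in\Asp$.
\end{enumerate}
If $X$ is order-continuous, these are also equivalent to each of:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item\label{it:k5} some non-degenerate linear operator is bounded on $X$;
\item\label{it:k6} $X\in\Asq$.
\end{enumerate}
\end{theorem}

The second part is the main theorem of Nieraeth's paper \cite{Ni24}. Recently, Sawano, Izuki and Noi \cite{SIN26} characterized (iii) by the vector-valued maximal inequality without assuming order-continuity, and Lerner \cite{Le26} proved that the first bound in (iii) implies the second if $X$ is $s$-concave for some $s<\infty$.

We are concerned with the hypothesis on the operator. Condition \eqref{eq:stein} and its variants in \cite{CM20,Le24} are pointwise lower bounds, which are not available for singular kernels. For instance, the sum $H_1+\dots+H_d$ of the Hilbert transforms along the coordinate axes fails \eqref{eq:stein} when $d\geq2$. Some hypothesis is necessary, since one-sided singular integrals are bounded for more weights than those in $A_2$, see \cite{AFM97}. The problem of describing, in terms of their kernels, the operators that force $w\in A_2$ was pointed out by Rutsky \cite[Section~4]{Ru14}.

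\subsection{The causality criterion}
Call a family $\Gamma$ of linear operators on $L^2(\R^d)$ \emph{invariant} if it is bounded in operator norm and closed under conjugation by translations and dilations. Call it \emph{causal} if there is a $v\neq0$ such that every $T\in\Gamma$ maps $L^2(\{x\cdot v>s\})$ into itself for every $s\in\R$. The \emph{$\ell^2$-bound} $\mc R_X(\Gamma)$ is the least $C$ such that
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{\frac12}\Big\|_X\leq C\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|_X
\]
for all finite sequences $T_j\in\Gamma$ and $f_j\in X\cap L^2(\R^d)$. For $X=L^2(w)$ it is the supremum of the operator norms. Our main result solves \eqref{P} for invariant families. Below, $K_X$ is the constant in the quasi-triangle inequality of $X$.

\begin{TheoremLetter}\label{thm:A}
Let $\Gamma$ be an invariant family. The following are equivalent:
\begin{enumerate}[(i)]
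\item\label{it:A1} $\Gamma$ is not causal;
\item\label{it:A2} every quasi-Banach function space $X$ with the Fatou property and $\mc R_X(\Gamma)<\infty$ satisfies $X\in\Asp$;
\item\label{it:A3} every weight $w$ for which $\Gamma$ is uniformly bounded on $L^2(w)$ belongs to $A_2$.
\end{enumerate}
Moreover, in this case
\begin{equation}\label{eq:A}
[X]_A\leq[X]_{\Asq}\lesssim_{\Gamma,K_X}\mc R_X(\Gamma)^d,\qquad[X]_{\Asp}\lesssim_{\Gamma,K_X}\mc R_X(\Gamma)^{2d}.
\end{equation}
The exponent $d$ cannot be lowered in general, even in the bound for $[X]_A$.
\end{TheoremLetter}

Theorem~\ref{thm:known}\ref{it:k6} is the case of the averaging operators. One may now replace them by the spherical means, by the Fourier multipliers of the balls centered at the origin, or by the conjugates of any non-causal bounded operator. Invariance cannot be omitted: a single averaging operator is not causal, but it is bounded on $L^2(e^{x_1})$.

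A homogeneous Fourier multiplier $T_mf:=(m\widehat f\,)^\vee$ generates an invariant family by itself, and its $\ell^2$-boundedness is automatic. This gives the optimal form of Theorem~\ref{thm:known}\ref{it:k5} for such operators, with no regularity of the symbol.

\begin{TheoremLetter}\label{thm:B}
Let $\gamma\in\R$ and let $m\in L^\infty(\R^d)$ satisfy $m(t\,\cdot)=t^{i\gamma}m$ for all $t>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{it:B1} the distribution $m^\vee$ is not supported in $\{x\cdot v\geq0\}$ for any $v\neq0$;
\item\label{it:B2} whenever $T_m$ is bounded on a Banach function space $X$ with the Fatou property, we have $M:X\to X$ and $M:X'\to X'$;
\item\label{it:B3} whenever $T_m$ is bounded on $L^2(w)$, we have $w\in A_2$.
\end{enumerate}
Moreover, in this case $[X]_{\Asq}\lesssim_m\|T_m\|_{X\to X}^d$, where the exponent cannot be lowered in general, and $[X]_{\Asp}\lesssim_m\|T_m\|_{X\to X}^{2d}$. If $m$ is real-valued, even, or odd, then \ref{it:B1} holds if and only if there is no line along which $m$ is translation invariant.
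\end{TheoremLetter}

For example, one may take for $m$ the indicator function of any measurable cone that is not, up to a null set, a union of parallel lines.

\subsection{The optimal bound under Stein's condition}
Our last result removes order-continuity from Theorem~\ref{thm:known}\ref{it:k5} and determines its quantitative form.

\begin{TheoremLetter}\label{thm:C}
Let $X$ be a Banach function space with the Fatou property, and let $T$ be a linear operator that is bounded on $X$ and non-degenerate with constant $c$. Then
\[
[X]_{\Asq}\lesssim c^{-2}\|T\|_{X\to X}^2,\qquad[X]_{\Asp}\lesssim_dc^{-4}\|T\|_{X\to X}^4.
\]
Both exponents are optimal in every dimension. More precisely, for every large even integer $N$ there are a weight $w$ and a linear operator $T$, non-degenerate with constant $2^{-d}$, such that
\[
\|T\|_{L^2(w)\to L^2(w)}\lesssim_dN,\qquad[L^2(w)]_{\Asp}\gtrsim_dN^4.
\]
\end{TheoremLetter}

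In \cite[Theorem~A]{Ni24} the bound for $[X]_{\Asp}$ is stated with exponent $2$. The proof there bounds $[w]_{A_2}^{1/2}$ by the norm of $T$, whereas \cite[Proposition~3.4]{Ni24} provides its square. Theorem~\ref{thm:C} shows that the exponent has to be changed to $4$. The equivalences in \cite{Ni24} are not affected.

We do not know the optimal exponent in the bound for $[X]_{\Asp}$ in \eqref{eq:A}. Our results place it between $d$ and $2d$.

\subsection{Organization}
\begin{itemize}
\item In Section~\ref{sec:prelim} we collect the properties of $\ell^2$-bounds and pass from $\Asq$ to $\Asp$.
\item In Section~\ref{sec:causal} we build every test function from $d$-fold convolutions of kernels obtained from a non-causal family, and prove Theorems~\ref{thm:A} and~\ref{thm:B}.
\item In Section~\ref{sec:stein} we prove Theorem~\ref{thm:C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
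\subsection{Notation}
A quasi-Banach function space is a complete quasi-normed space $X$ of measurable functions on $\R^d$ with two properties. First, $|g|\leq|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\leq\|f\|_X$. Second, every set of positive measure has a subset $F$ of positive measure with $\ind_F\in X$. It is a Banach function space if $K_X=1$.

From now on all spaces have the Fatou property: if $0\leq f_n\uparrow f$ and $\sup_n\|f_n\|_X<\infty$, then $f\in X$ and $\|f\|_X=\sup_n\|f_n\|_X$. Consequently, $\|f\|_X\leq\liminf_n\|f_n\|_X$ if $f_n\to f$ a.e. An operator is bounded on $X$ if $\|Tf\|_X\leq C\|f\|_X$ for $f\in X\cap L^\infty_c(\R^d)$, and $\|T\|_{X\to X}$ is the least such $C$. A weight is a measurable function with $0<w<\infty$ a.e.

\subsection{\texorpdfstring{$\ell^2$}{l2}-boundedness}
\begin{lemma}\label{lem:krivine}
Let $T$ be a linear operator that is bounded on a Banach function space $X$. Then, for finitely many $f_j\in X\cap L^\infty_c(\R^d)$,
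\[
\Big\|\Big(\sum_j|Tf_j|^2\Big)^{\frac12}\Big\|_X\lesssim\|T\|_{X\to X}\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|_X.
\]
If $T$ is also bounded on $L^2(\R^d)$, then $\mc R_X(\{T\})\lesssim\|T\|_{X\to X}$.
\end{lemma}
\begin{proof}
By the Grothendieck--Krivine theorem \cite[Theorem~1.f.14]{LT79}, every bounded operator between Banach lattices satisfies this inequality with an absolute constant. Apply it to $h\mapsto T(uh)$ from $L^\infty(\R^d)$ to $X$, where $u=(\sum_j|f_j|^2)^{1/2}$. The last claim follows by truncation and the Fatou property.
\end{proof}

For a family $\Gamma$ of bounded operators on $L^2(\R^d)$, let $\co\Gamma$ be the weak operator closure of the set of finite sums
\[
\sum_na_nT_nb_n,\qquad T_n\in\Gamma,\quad\sum_n|a_n|^2\leq1,\quad\sum_n|b_n|^2\leq1,
\]
where $a_n,b_n\in L^\infty(\R^d)$ act by multiplication. This set is absolutely convex, so $\co\Gamma$ is also its strong operator closure.

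\begin{lemma}\label{lem:hull}
For every quasi-Banach function space $X$ we have $\mc R_X(\co\Gamma)=\mc R_X(\Gamma)$.
\end{lemma}
\begin{proof}
For $S=\sum_na_nT_nb_n$ we have $|Sf|^2\leq\sum_n|T_n(b_nf)|^2$ and $\sum_n|b_nf|^2\leq|f|^2$. Hence the finite sums have $\ell^2$-bound at most $\mc R_X(\Gamma)$. The bound passes to strong limits by taking a.e.\ convergent subsequences and using the Fatou property.
\end{proof}

\subsection{From square functions to sparse operators}
For order-continuous Banach function spaces, the next estimate is part of \cite[Theorem~A]{Ni24}; see also \cite{SIN26}. The reduction to $L^2(w)$ by a separation argument goes back to Rubio de Francia \cite{Ru87} and to Kalton, Lorist and Weis \cite{KLW23}. We only need a finite-dimensional version of it.

\begin{proposition}\label{prop:sparse}
For every quasi-Banach function space $X$ we have $[X]_{\Asp}\lesssim_{d,K_X}[X]_{\Asq}^2$.
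\end{proposition}
\begin{proof}
Let $C:=[X]_{\Asq}<\infty$. Every cube $Q$ contains a set $F$ of positive measure with $\ind_F\in X$, so $\ind_Q\in X$. By the $3^d$-lattice theorem \cite{LN19} and the Fatou property, it suffices to estimate $A_{\mc S}f$ when $f\geq0$ is simple with bounded support, $\mc S$ is a finite subset of a dyadic grid, and the disjoint sets $E_Q\subseteq Q$ satisfy $|E_Q|\geq\eta|Q|$ with $\eta=\eta(d)$. Set $D:=2K_XC$ and $B:=4D^2/\eta$.

We first recall the argument of \cite{CMP12}. Suppose that $\sigma=w^{-1}$ and $\langle w\rangle_Q\langle\sigma\rangle_Q\leq D^2$ for $Q\in\mc S$. Denote weighted averages by a superscript. For $g\geq0$, the bound $|E_Q|^2\leq\sigma(E_Q)w(E_Q)$ and Doob's inequality give
\begin{equation}\label{eq:cmp}
\int(A_{\mc S}f)gw\dd x\leq\frac{D^2}\eta\sum_{Q\in\mc S}\langle fw\rangle^\sigma_Q\,\sigma(E_Q)^{\frac12}\,\langle g\rangle^w_Q\,w(E_Q)^{\frac12}\leq B\|f\|_{L^2(w)}\|g\|_{L^2(w)}.
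\end{equation}

Let $Q_0$ be a cube containing $\supp f$ and all cubes of $\mc S$, and put $\mc F:=\mc S\cup\{Q_0\}$. Let $V$ be the finite-dimensional space of real functions on $Q_0$, modulo null sets, that are measurable with respect to the algebra generated by $f$ and $\mc F$. Let $\mc K\subseteq V$ be the convex cone generated by the non-positive functions and the functions
\[
\langle h\rangle_Q^2\ind_Q-D^2h^2,\qquad h\in V,\ Q\in\mc F.
\]
We claim that $F:=(A_{\mc S}f)^2-B^2f^2$ lies in $\overline{\mc K}$. Otherwise there is a $w\in V$ with $\int Fw>0$ and $\int kw\leq0$ for all $k\in\mc K$. Then $w\geq0$, $w\neq0$, and
\[
\langle h\rangle_Q^2\,w(Q)\leq D^2\int h^2w\dd x,\qquad h\in V,\ Q\in\mc F.
\]
Taking $Q=Q_0$ and $h=\ind_{\{w=0\}}$ shows that $w>0$ on $Q_0$. Taking $h=w^{-1}\ind_Q$ then gives $\langle w\rangle_Q\langle w^{-1}\rangle_Q\leq D^2$. So \eqref{eq:cmp} yields $\int Fw\leq0$, a contradiction.

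Thus, for each $\varepsilon>0$, there are finitely many $h_j\in V$ and $Q_j\in\mc F$ such that
\[
(A_{\mc S}f)^2+D^2H^2\leq B^2f^2+\varepsilon^2\ind_{Q_0}+G^2,\qquad H^2:=\sum_jh_j^2,\quad G^2:=\sum_j\langle h_j\rangle_{Q_j}^2\ind_{Q_j}.
\]
With $u:=Bf+\varepsilon\ind_{Q_0}$, both $A_{\mc S}f$ and $DH$ are at most $u+G$. As $\|G\|_X\leq C\|H\|_X<\infty$, we obtain $2C\|H\|_X\leq\|u\|_X+C\|H\|_X$, and hence $\|G\|_X\leq\|u\|_X$. Therefore $\|A_{\mc S}f\|_X\leq2K_X\|u\|_X$. Letting $\varepsilon\downarrow0$ proves the result.
\end{proof}

\section{Non-causal families}\label{sec:causal}
\subsection{Convolution kernels controlled by an invariant family}
Fix an invariant family $\Gamma$ that is not causal. For a compactly supported distribution $\kappa$ and $t>0$, define $\kappa_t$ by $\langle\kappa_t,\varphi\rangle:=\langle\kappa,\varphi(t\,\cdot)\rangle$. For $n\geq0$, let $\mc A_n$ be the set of compactly supported distributions $\kappa$ with $\widehat\kappa\in L^\infty(\R^d)$ such that
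\[
\mc R_X(\{f\mapsto\kappa_t*f:t>0\})\lesssim_{\kappa,\Gamma,K_X}\mc R_X(\Gamma)^n
\]
for every quasi-Banach function space $X$ with $\mc R_X(\Gamma)<\infty$. Our aim is to show that $C_c^\infty(\R^d)\subseteq\mc A_d$.

Part \ref{it:L2} of the next lemma is the familiar device of localizing a kernel by averaging modulations. Liaw and Treil \cite{LT13} use it to derive Muckenhoupt conditions.

\begin{lemma}\label{lem:algebra}
The following assertions hold:
\begin{enumerate}[(a)]
\item\label{it:L1} each $\mc A_n$ is a vector space, $\delta\in\mc A_0$, and $\mc A_n*\mc A_l\subseteq\mc A_{n+l}$;
\item\label{it:L2} if $\kappa\in\mc A_n$ and $\phi\in C^\infty(\R^d)$, then $\phi\kappa\in\mc A_n$;
\item\label{it:L3} if $\kappa\in\mc A_n$ and $\nu$ is a finite measure carried by a bounded subset of $(0,\infty)$, then $\int\kappa_t\dd\nu(t)\in\mc A_n$;
\item\label{it:L4} for each $v\neq0$ there is a $\kappa\in\mc A_1$ supported in $\{x\cdot v<0\}$ with $\widehat\kappa(0)\neq0$.
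\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{it:L1} follows from the definition, and \ref{it:L3} follows from Lemma~\ref{lem:hull}. In \ref{it:L2} we may assume that $\phi$ has compact support. Writing $e_\xi(x):=e^{2\pi ix\cdot\xi}$, we have
\[
(\phi\kappa)_t*f=\int\widehat\phi(\xi)\,e_{\xi/t}\cdot\big(\kappa_t*(e_{-\xi/t}f)\big)\dd\xi,
\]
so Lemma~\ref{lem:hull} applies again.

For \ref{it:L4}, non-causality and density provide $T\in\Gamma$, $s\in\R$, $a\in C_c^\infty(\{x\cdot v<s\})$ and $b\in C_c^\infty(\{x\cdot v>s\})$ with $\int aTb\dd x\neq0$. Let $\tau_zf:=f(\cdot-z)$ and
\[
S:=\int\tau_z(aTb)\tau_{-z}\dd z=\int(\tau_za)(\tau_zT\tau_{-z})(\tau_zb)\dd z.
\]
The sums $h^d\sum_{z\in h\Z^d}(|\tau_za|^2+|\tau_zb|^2)$ are bounded uniformly for $0<h\leq1$. Hence the finite Riemann sums of this integral lie in a fixed multiple $C\co\Gamma$, and they are uniformly bounded on $L^2(\R^d)$. They converge when tested on compactly supported functions, so $S\in C\co\Gamma$. By invariance, the same holds for all conjugates of $S$ by dilations.

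Since $S$ commutes with translations, $Sf=\kappa*f$ with $\widehat\kappa\in L^\infty(\R^d)$. From the formula for $S$ we see that $\supp\kappa\subseteq\supp a-\supp b\subseteq\{x\cdot v<0\}$. Applying $S$ to the indicator function of a large ball gives $\widehat\kappa(0)=\int aTb\dd x$. Finally, $\kappa\in\mc A_1$ by Lemma~\ref{lem:hull}.
\end{proof}

\subsection{Reconstruction of test functions}
For a subspace $U\subseteq\R^d$, let $\pi_U$ be the orthogonal projection onto $U$ and $\lambda_U$ the Lebesgue measure on $U$. We identify a function on $U$ with its product with $\lambda_U$. We write $\pi_U\kappa$ for the push-forward of a compactly supported distribution $\kappa$, whose Fourier transform is $\widehat\kappa|_U$. Push-forward commutes with convolution and dilation, and $\pi_U((\phi\circ\pi_U)\kappa)=\phi\,\pi_U\kappa$.

That iterated convolutions of singular kernels gain regularity is a classical theme, see \cite{RS88}. The point of the next proposition is that $\dim U$ factors suffice near \emph{every} point, including those that are not sums of $\dim U$ independent vectors from the supports of the kernels.

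\begin{proposition}\label{prop:main}
Let $U\subseteq\R^d$ be a subspace of dimension $n$. For every $\psi\in C_c^\infty(U)$ there is a $\kappa\in\mc A_n$ with $\pi_U\kappa=\psi$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$, take a multiple of $\delta$. Let $n\geq1$ and set
\[
\Sigma:=\bigcup_{\kappa\in\mc A_1}\supp\pi_U\kappa\subseteq U.
\]
This set is dilation invariant. By Lemma~\ref{lem:algebra}\ref{it:L4}, it is not contained in $\{x\cdot v\geq0\}$ for any $v\in U\setminus\{0\}$. Hence the convex cone it generates is $U$.

Fix $y\in U\setminus\{0\}$. By Carath\'eodory's theorem we can write
\[
y=y_1+\dots+y_l\quad\text{with }y_1,\dots,y_l\in\Sigma\text{ linearly independent.}
\]
Choose such a representation with $l$ \emph{maximal}. Let $W$ be the span of the $y_i$, and let $U'$ be its orthogonal complement in $U$.

\smallskip
\emph{Step 1: each $y_i$ has a neighborhood $B_i$ in $U$ with $\Sigma\cap B_i\subseteq W$.}
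Suppose, say, that there are points $x\in\Sigma\setminus W$ arbitrarily close to $y_1$. Fix a finite set $Z\subseteq\Sigma$ such that $\pi_{U'}Z$ generates $U'$ as a convex cone. For such an $x$, Carath\'eodory's theorem gives
\[
-\pi_{U'}x=\pi_{U'}z_1+\dots+\pi_{U'}z_r,
\]
where $r\geq1$, the $z_j$ are positive multiples of elements of $Z$, and the $\pi_{U'}z_j$ are linearly independent. As $Z$ is finite, $\sum_j|z_j|\lesssim_Z|\pi_{U'}x|\leq|x-y_1|$. Thus $x':=x+\sum_jz_j$ lies in $W$ and tends to $y_1$ as $x\to y_1$.

For $x$ close to $y_1$, the vectors $x',y_2,\dots,y_l$ therefore form a basis of $W$ in which $y$ has positive coordinates. So $y$ is a combination, with positive coefficients, of the $l+r$ vectors $x,z_1,\dots,z_r,y_2,\dots,y_l\in\Sigma$. Their span contains $W$ and projects onto an $r$-dimensional subspace of $U'$, so they are linearly independent. This contradicts the maximality of $l$.

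\smallskip
\emph{Step 2: there is a $g\in\mc A_l$ with $\pi_Ug=\lambda_W$ near $y$.}
Shrink the $B_i$, and choose a neighborhood $O$ of $y$ in $W$, so that each $(x_1,\dots,x_l)\in\prod_i(B_i\cap W)$ is a basis of $W$ in which all coordinates of all points of $O$ lie in $(\frac12,2)$. By the definition of $\Sigma$ and Lemma~\ref{lem:algebra}\ref{it:L2}, there are $g_i\in\mc A_1$ such that $u_i:=\pi_Ug_i$ is non-zero and supported in $B_i$.

By Step 1, $u_i$ is supported in $W$. It is therefore a finite sum of transversal derivatives of distributions on $W$, see \cite[Theorem~2.3.5]{Ho83}. Since $\widehat{u_i}$ is bounded, no derivatives of positive order occur. So $u_i$ is a distribution on $W$.

The function $J(x_1,\dots,x_l):=|\det(x_1,\dots,x_l)|^{-1}$, with the determinant taken in $W$, is smooth and positive on $\prod_i(B_i\cap W)$. Hence the distribution $J\cdot(u_1\otimes\dots\otimes u_l)$ is non-zero, and it does not annihilate some product $\phi_1\otimes\dots\otimes\phi_l$ of test functions on $W$. After replacing $g_i$ by $(\phi_i\circ\pi_W)g_i$ and normalizing, we may assume that
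\[
\langle u_1\otimes\dots\otimes u_l,J\rangle=1.
\]
Now put
\[
g:=\widetilde g_1*\dots*\widetilde g_l,\qquad\widetilde g_i:=\int_{1/2}^2(g_i)_t\dd t.
\]
By Lemma~\ref{lem:algebra} we have $g\in\mc A_l$, and $\pi_Ug$ is a distribution on $W$. For $\varphi\in C_c^\infty(O)$, the substitution $z=\sum_it_ix_i$ gives
\[
\langle\pi_Ug,\varphi\rangle=\Big\langle u_1\otimes\dots\otimes u_l,\int_{[\frac12,2]^l}\varphi\Big(\sum_it_ix_i\Big)\dd t\Big\rangle=\langle u_1\otimes\dots\otimes u_l,J\rangle\int\varphi\dd\lambda_W.
\]
This proves Step 2.

\smallskip
\emph{Step 3: there is a $\kappa\in\mc A_n$ with $\pi_U\kappa=1$ near $y$.}
By the induction hypothesis, there is a $\kappa'\in\mc A_{n-l}$ such that $\pi_{U'}\kappa'$ is a test function $\psi'$ on $U'$ that equals $1$ near $0$. Replacing $\kappa'$ by $\varepsilon^{n-l}\kappa'_\varepsilon$ preserves this property and makes the support of $\kappa'$ as close to the origin as we like. Then $\kappa:=g*\kappa'\in\mc A_n$ satisfies, near $y$,
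\[
\pi_U\kappa=\pi_Ug*\pi_U\kappa'=\lambda_W*\pi_U\kappa'=\psi'\circ\pi_{U'}=1.
\]

\emph{Step 4: conclusion.}
By Step 3, Lemma~\ref{lem:algebra}\ref{it:L2} and a partition of unity, the proposition holds for all $\psi\in C_c^\infty(U\setminus\{0\})$. Let $\psi_0\in C_c^\infty(U)$ equal $1$ near $0$, and choose $\kappa\in\mc A_n$ with $\pi_U\kappa=\psi_0-\psi_0(2\,\cdot)$. By Lemma~\ref{lem:algebra}\ref{it:L3}, the series $\sum_{j\geq0}2^{-jn}\kappa_{2^{-j}}$ belongs to $\mc A_n$. Its push-forward is
\[
\sum_{j\geq0}\big(\psi_0(2^j\,\cdot)-\psi_0(2^{j+1}\,\cdot)\big)=\psi_0,
\]
with convergence in $L^1(U)$. Given $\psi\in C_c^\infty(U)$, choose $\psi_0=1$ also on $\supp\psi$, and multiply by $\psi\circ\pi_U$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume \ref{it:A1}, and let $\psi\in C_c^\infty(\R^d)$ satisfy $\psi\geq\ind_{[-1,1]^d}$. Proposition~\ref{prop:main} with $U=\R^d$ gives $\psi\in\mc A_d$. For a cube $Q$ of side length $\ell$ we have $\langle|f|\rangle_Q\ind_Q\leq\psi_\ell*|f|$. Together with the Fatou property, this proves the first estimate in \eqref{eq:A}. The second estimate, and hence \ref{it:A2}, follows from Proposition~\ref{prop:sparse}.

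The implication \ref{it:A2}$\Rightarrow$\ref{it:A3} is the case $X=L^2(w)$.

For \ref{it:A3}$\Rightarrow$\ref{it:A1}, suppose that $\Gamma$ is causal in the direction $v$. For $T\in\Gamma$ and $s\in\R$,
\[
\int_{\{x\cdot v<s\}}|Tf|^2\dd x\leq\|T\|_{L^2\to L^2}^2\int_{\{x\cdot v<s\}}|f|^2\dd x.
\]
Integrating against $e^{-s}\dd s$ shows that $\Gamma$ is uniformly bounded on $L^2(e^{-x\cdot v})$. This weight is not in $A_2$.

For the optimality of the exponent, take $\Gamma=\{H_1+\dots+H_d\}$. The kernel of this operator is supported on the union of the coordinate axes and on no smaller closed set, so $\Gamma$ is not causal. For $N\geq1$, let
\[
w(x):=N^{2\#\{j:\,x_j>0\}}.
\]
On each line parallel to an axis, $w$ varies by a factor of at most $N^2$. Hence $\mc R_{L^2(w)}(\Gamma)\leq dN$. On the other hand, testing on $[-1,1]^d$ gives $[L^2(w)]_A\geq(N/2)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
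The family $\Gamma:=\{cT_m:|c|=1\}$ is invariant. It is causal in the direction $v$ if and only if $\supp m^\vee\subseteq\{x\cdot v\geq0\}$. Indeed, one implication follows from the inclusion for the support of a convolution. The other follows by applying $T_m$ to an approximate identity supported in $\{x\cdot v>0\}$.

By Lemma~\ref{lem:krivine}, $\mc R_X(\Gamma)\lesssim\|T_m\|_{X\to X}$. The equivalences and the estimates now follow from Theorem~\ref{thm:A} and the first part of Theorem~\ref{thm:known}. Optimality follows from the example above, for which $m(\xi)=-i\sum_j\operatorname{sgn}\xi_j$.

If $m$ is real-valued, even, or odd, then $\supp m^\vee$ is symmetric. So \ref{it:B1} fails if and only if this support lies in a hyperplane $v^\perp$. In that case $T_m$ commutes with the indicator functions of the half-spaces $\{x\cdot v>s\}$, hence with the modulations $e_{tv}$, and $m(\cdot+tv)=m$ for all $t\in\R$. Conversely, this invariance gives $(x\cdot v)m^\vee=0$, so that $\supp m^\vee\subseteq v^\perp$.
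\end{proof}

\section{Non-degenerate operators}\label{sec:stein}
\subsection{The upper bound}
\begin{proof}[Proof of the estimates in Theorem~\ref{thm:C}]
Let $Q_j$ be cubes with side lengths $\ell_j$, and let $0\leq f_j\in X\cap L^\infty_c(\R^d)$. Put $g_j:=\langle f_j\rangle_{Q_j}\ind_{Q_j+x_{\ell_j}}$. By \eqref{eq:stein},
\[
g_j\leq c^{-1}|T(f_j\ind_{Q_j})|,\qquad\langle f_j\rangle_{Q_j}\ind_{Q_j}\leq c^{-1}|Tg_j|.
\]
In particular, $g_j\in X\cap L^\infty_c(\R^d)$. Two applications of Lemma~\ref{lem:krivine} and the Fatou property give $[X]_{\Asq}\lesssim c^{-2}\|T\|_{X\to X}^2$. Proposition~\ref{prop:sparse} gives the second estimate.
\end{proof}

\begin{remark}
In Theorems~\ref{thm:B} and~\ref{thm:C}, the estimates use the triangle inequality only through Lemma~\ref{lem:krivine}. By Kalton's theorem \cite[Theorem~3.3]{Ka84}, that lemma holds, with a constant depending on $X$, for every quasi-Banach function space that is $p$-convex for some $p>0$. The estimates therefore extend to these spaces.
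\end{remark}

\subsection{Optimality}
The idea is to let the translations $x_\ell$ at $N^4$ consecutive scales be very large and independent of each other. The weight may then change by a factor $N^2$ with each translation, and a factor $N^4$ is accumulated before one returns to the starting point.

\begin{proof}[Proof of the optimality in Theorem~\ref{thm:C}]
Implicit constants depend only on $d$. Let $N$ be a large even integer and $L:=N^4$. Let $R\geq16$ be a power of $2$, to be chosen later, let $u:=(1,0,\dots,0)$, and set
\[
x_k:=16\cdot2^ku\quad(k<0),\qquad x_k:=R^{k+1}u\quad(k\geq0).
\]
Then $x_k\in2^k\Z^d$, and the cubes $\pm x_k+[-3\cdot2^k,3\cdot2^k]^d$, $k\in\Z$, are pairwise disjoint.

\smallskip
\emph{Step 1: the weight.}
For $0\leq j\leq L$, put
\[
\phi_j(x):=2^{-jd}(1+2^{-j}|x|)^{-d-1},\qquad\psi_j:=\phi_j+\frac1L\sum_{j<i\leq L}\phi_i.
\]
Let $E_kg(y)$ be the average of $g$ over the cube with center $y$ and side length $2^{k+3}$. For $0\leq j,k\leq L$ we have $E_k\phi_j\lesssim\phi_{\max\{j,k\}}$. Consequently,
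\begin{equation}\label{eq:psi}
E_k\psi_j\lesssim\psi_{\max\{j,k\}},\qquad\psi_{\max\{j,k\}}\leq N^4\psi_j,\qquad\int\psi_j\dd x\lesssim1.
\end{equation}
For $s=(s_0,\dots,s_L)\in\Z^{L+1}$, let $|s|:=\sum_k|s_k|$ and $z_s:=\sum_ks_kx_k$. Let $j(s)$ be the largest $k$ with $s_k\neq0$, and set $j(0):=0$. Define
\[
\widetilde w:=\eta+\sum_{s\in\Z^{L+1}}w_s(\cdot-z_s),\qquad w_s:=N^{-2|s|}\psi_{j(s)},\qquad\eta:=2^{-Ld}e^{8N^2}.
\]
The series converges uniformly, since
\[
\sum_sN^{-2|s|}=\Big(\frac{1+N^{-2}}{1-N^{-2}}\Big)^{L+1}\leq e^{8N^2}.
\]
Moreover, $\widetilde w(x)\eqsim\widetilde w(y)$ when $|x-y|\lesssim1$. We claim that
\begin{equation}\label{eq:shift}
E_k\widetilde w(y\pm x_k)\lesssim N^2\widetilde w(y),\qquad y\in\R^d,\ k\in\Z.
\end{equation}
For $k<0$ this follows from the preceding observation. For $k>L$, the left-hand side is at most $\eta+2^{-Ld}\int(\widetilde w-\eta)\dd x\lesssim\eta$.

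Let $0\leq k\leq L$. After shifting the summation index, it suffices to show that $E_kw_{s'}\lesssim N^2w_s$ whenever $s'$ is obtained from $s$ by changing $s_k$ by $\pm1$. Then $\max\{j(s'),k\}=\max\{j(s),k\}$, so \eqref{eq:psi} gives
\[
E_kw_{s'}\lesssim N^{-2|s'|}\psi_{\max\{j(s),k\}}.
\]
If $|s'|=|s|+1$, the right-hand side is at most $N^{-2}N^4w_s$ by \eqref{eq:psi}. If $|s'|=|s|-1$, then $s_k\neq0$, so $k\leq j(s)$ and the right-hand side equals $N^2w_s$. This proves \eqref{eq:shift}.

Let $w$ be obtained by averaging $\widetilde w$ over the dyadic cubes of side length $1$. Then $w\eqsim\widetilde w$.

\smallskip
\emph{Step 2: the operator.}
Fix $\beta\in C_c^\infty((-2,2)^d)$ with $\int\beta=0$ and $\beta=1$ on $[-\frac32,\frac32]^d$. Let $\mc D_k$ be the set of dyadic cubes of side length $2^k$. For $P\in\mc D_k$ with center $c_P$, put $\beta_P:=|P|^{-1}\beta(2^{-k}(\cdot-c_P))$. We will use the standard Littlewood--Paley estimate
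\begin{equation}\label{eq:lp}
\sum_{k\in\Z}\sum_{P\in\mc D_k}|P|\,\Big|\int f\beta_P\dd x\Big|^2\lesssim\|f\|_{L^2}^2.
\end{equation}
Choose distinct integers $n_k>|k|$, let $r_k(x):=(-1)^{\lfloor2^{n_k}x\cdot u\rfloor}$, and define
\[
Tf:=\sum_{k\in\Z}r_kD_kf,\qquad D_kf:=\sum_{P\in\mc D_k}\ind_P\int f\,(\beta_{P+x_k}+\beta_{P-x_k})\dd x.
\]
As a function of $(x,y)$, the kernel of $D_k$ vanishes unless $x-y\in\pm x_k+[-3\cdot2^k,3\cdot2^k]^d$. It equals $2^{-kd}$ if $x-y\in\pm x_k+[-2^k,2^k]^d$. Suppose that $Q$ has side length in $(2^{k-1},2^k]$ and that $f\geq0$ is supported in $Q$. On $Q\pm x_k$ only the $k$-th term of $Tf$ is non-zero, and
\[
|Tf|=2^{-kd}\int f\dd x\geq2^{-d}\langle f\rangle_Q.
\]
So $T$ is non-degenerate with constant $2^{-d}$.

\smallskip
\emph{Step 3: the norm of $T$.}
If $n_k>n_i$, then $r_k$ has mean zero on each cube of $\mc D_{1-n_k}$, while $r_i$, $D_if$, $D_kf$ and $w$ are constant on these cubes. Hence the terms of $Tf$ are orthogonal in $L^2(w)$. By \eqref{eq:shift}, for $P\in\mc D_k$ we have
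\[
\langle w\rangle_P\lesssim N^2\mu_{P\pm x_k},\qquad\text{where }\mu_P:=\inf_{4P}w.
\]
Since $P\mapsto P\pm x_k$ permutes $\mc D_k$ and $\supp\beta_P\subseteq4P$, we obtain
\begin{align*}
\int|Tf|^2w\dd x&\lesssim N^2\sum_{P\text{ dyadic}}\mu_P|P|\,\Big|\int f\beta_P\dd x\Big|^2\\
&=N^2\int_0^\infty\sum_{P:\,\mu_P>\lambda}|P|\,\Big|\int f\ind_{\{w>\lambda\}}\beta_P\dd x\Big|^2\dd\lambda\lesssim N^2\int|f|^2w\dd x.
\end{align*}
The last step uses \eqref{eq:lp}; this is the level set argument of Chang, Wilson and Wolff \cite{CWW85}. Thus the series defining $Tf$ converges in $L^2(w)$, and $\|T\|_{L^2(w)\to L^2(w)}\lesssim N$ uniformly in $R$.

\smallskip
\emph{Step 4: the sparse operator.}
Let $Q_k:=[0,2^k)^d$. For each $s\neq0$ we have $|z_s|\to\infty$ as $R\to\infty$. By dominated convergence, we can fix $R$ so large that the terms of $\widetilde w$ with $s\neq0$ have total integral at most $1$ over $Q_{L/2}$. For large $N$ we then have
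\[
w(Q_{L/2})\leq e^{8N^2}2^{-Ld/2}+\int\psi_0\dd x+1\lesssim1,\qquad w(Q_0)\geq\int_{Q_0}\phi_0\dd x\gtrsim1.
\]
The collection $\mc S:=\{Q_k:0\leq k\leq L/2\}$ is sparse, and $A_{\mc S}\ind_{Q_{L/2}}\geq L/2$ on $Q_0$. Therefore $[L^2(w)]_{\Asp}\gtrsim L=N^4$. By Proposition~\ref{prop:sparse}, also $[L^2(w)]_{\Asq}\gtrsim N^2$. This proves the result.
\end{proof}

\end{document}
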